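\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Fr}{\mathfrak{F}}
\newcommand{\D}{\Diamond}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\x}{\overline{x}}
\newcommand{\y}{\overline{y}}
\newcommand{\z}{\overline{z}}
\newcommand{\p}{\overline{p}}
\newcommand{\lgc}[1]{\mathsf{#1}}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{Coherence and Local Finiteness in Tense Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tense algebra is a Boolean algebra with finitely many unary operators, each accompanied by its conjugate. Kowalski and Metcalfe showed that a coherent canonical variety of such algebras is a discriminator variety. It is proved here that a canonical variety of tense algebras is coherent if and only if it is locally finite. The same holds for the variety of any strongly Kripke complete tense logic. For all these varieties, right uniform deductive interpolation and the existence of a model completion are therefore each equivalent to local finiteness together with amalgamation. The result covers the strongly complete extensions of $\lgc{KB}$ and of multi-agent $\lgc{S5}$, and the canonical varieties of cylindric algebras of finite dimension. It also yields a canonical variety that is not coherent although every increasing term reaches a fixpoint in boundedly many steps.
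\end{abstract}

\end{frontmatter}

\section{Introduction}

Pitts' uniform interpolation theorem~\cite{Pit92} shows that propositional variables can be eliminated in intuitionistic logic, even though that logic has infinitely many inequivalent formulas in a single variable. Ghilardi and Zawadowski~\cite{GZ02} connected theorems of this kind with model completions, and van Gool, Metcalfe, and Tsinakis~\cite{vGMT17} recast them in terms of equational consequence. Kowalski and Metcalfe~\cite{KM19} then identified the property that separates uniform from ordinary deductive interpolation. It is \emph{coherence} in the sense of Wheeler~\cite{Whe76}: finitely generated subalgebras of finitely presented algebras are finitely presented. Locally finite varieties have this property for trivial reasons. The problem is to find out which other varieties have it, that is, where a theorem like that of Pitts is possible.

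For Boolean algebras with operators, the known general answers are necessary conditions obtained from fixpoints. A coherent canonical variety of finite signature has equationally definable principal congruences, and is a discriminator variety if its operators have conjugates~\cite{KM19}. In~\cite{KM18}, the first conclusion was extended to strongly Kripke complete modal logics, and coherence was refuted for canonical logics admitting arbitrarily long finite chains. Metcalfe and Reggio~\cite{MR23} derived equationally definable principal congruences from the existence of a model completion, under assumptions on congruence lattices. More recently, Sano~\cite{San26} has shown that implication-based uniform interpolation holds for the basic tense logic and fails for tense $\lgc{S4}$.

In this paper we solve the problem for all strongly Kripke complete logics with finitely many unary modalities that have converses. Our main result (Theorem~\ref{t:main}) is that \emph{the variety of such a logic is coherent if and only if it is locally finite}. No transitivity, interpolation property, or particular form of axiomatization is assumed. In contrast, Heyting algebras form a canonical coherent variety that is not locally finite. So, apart from canonicity, do the algebras of the provability logic $\lgc{GL}$~\cite{Sha93}.

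Section~\ref{s:prelim} fixes the setting. In Section~\ref{s:fix}, we adapt the fixpoint criterion of~\cite{KM19,KM18} to exclude long paths and large half graphs from the frames of a coherent variety. Fixpoints cannot exclude a third configuration, the complement of a matching, which we call a crown. The main new argument, in Section~\ref{s:crowns}, deals with crowns. We show that no equation can count the points of a sufficiently homogeneous crown beyond a fixed threshold. Coherence then allows a large crown to be folded onto a small one, and repeated folding produces a term whose iteration is too long. In Section~\ref{s:lf}, we deduce local finiteness using M\"ahlmann's description of the graph classes of bounded shrub-depth~\cite{Mah25}. Among hereditary classes, these are the ones on which monadic second-order logic collapses to first-order logic~\cite{GH15,Mah25}, and our theorem can be read as an algebraic relative of that result. Section~\ref{s:cases} contains the consequences for interpolation and model completions, and an example beyond the reach of the fixpoint criterion.

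\section{Tense Algebras and Coherence}\label{s:prelim}

We write $[n]$ for $\{1,\dots,n\}$. Fix a finite set $\tau$ of binary relation symbols with an involution $R\mapsto R^{-1}$, allowing $R^{-1}=R$, and a finite set of constant symbols. A \emph{tense algebra} is a Boolean algebra with these constants and with unary operations $\D_R$ ($R\in\tau$) such that
\[
a\wedge\D_R b=0 \iff \D_{R^{-1}}a\wedge b=0 .
\]
Tense algebras form a variety, and the operations $\D_R$ preserve finite joins~\cite{JT51}. Like all Boolean algebras with operators, they have the congruence extension property. When $R$ is understood, we write $\D$ and $\D^{-1}$ for $\D_R$ and $\D_{R^{-1}}$.

A \emph{frame} $\Fr$ is a set $W$ with a subset for each constant and a binary relation for each $R\in\tau$, where $R^{-1}$ is interpreted as the converse of $R$. Its \emph{complex algebra} $\Fr^+$ is the power set of $W$ with
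\[
\D_RX=\{w\mid w\mathrel{R}w'\text{ for some }w'\in X\}.
\]
The \emph{ultrafilter frame} $\m A_+$ of a tense algebra $\m A$ consists of its ultrafilters, with $w\mathrel{R}w'$ if and only if $\D_Ra\in w$ for all $a\in w'$. Thus, if $w\mathrel{R}w'$ fails, there are $a\in w$ and $a'\in w'$ with $a\wedge\D_Ra'=0$. Each frame $\Fr$ is isomorphic to the substructure of $(\Fr^+)_+$ formed by the principal ultrafilters.

Let $\V$ be a variety of tense algebras. A \emph{$\V$-frame} is a frame whose complex algebra belongs to $\V$. The variety is \emph{$\omega$-complex} if each of its countable members embeds into the complex algebra of a $\V$-frame. By a theorem of Wolter, this is equivalent to strong Kripke completeness of the corresponding logic (see~\cite[Section~4]{KM18}). Every \emph{canonical} variety, that is, one closed under $\m A\mapsto(\m A_+)^+$, is $\omega$-complex.

We write $\models_\V$ for equational consequence in $\V$. The variety has \emph{right uniform deductive interpolation} if for each finite set of equations $\Sigma(\x,\y)$ there is a finite set $\Delta(\y)$ such that $\Sigma$ and $\Delta$ have the same consequences among the equations not containing $\x$.

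\begin{Theorem}[{\cite[Section~2]{KM19}}]\label{t:km}
$\V$ is coherent if and only if for each finite $\Sigma(\x,\y)$ there is a finite $\Delta(\y)$ such that, for all equations $\varepsilon(\y)$,
\[
\Sigma\models_\V\varepsilon\iff\Delta\models_\V\varepsilon.
\]
Moreover, $\V$ has right uniform deductive interpolation if and only if it is coherent and has deductive interpolation.
\end{Theorem}

We use coherence only through the following consequence.

\begin{Lemma}\label{l:solve}
Let $\V$ be coherent and $\omega$-complex, and let $\Sigma(\x,\y)$ be a finite set of equations. There is a finite set of equations $\Delta(\y)$ such that the following are equivalent for every $\m A\in\V$ and tuple $\overline c$ from $A$:
\begin{enumerate}
\item[(1)] $\m A$ satisfies $\Delta(\overline c)$.
\item[(2)] The subalgebra generated by $\overline c$ embeds into some $\m B\in\V$ in which $\Sigma(\x,\overline c)$ has a solution.
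\item[(3)] Condition (2) holds with $\m B$ the complex algebra of a $\V$-frame.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $\Delta$ from Theorem~\ref{t:km}. Clearly (3) implies (2), and (2) implies (1) because $\Sigma\models_\V\Delta$. Assume (1). Let $\m C$ and $\m D$ be the members of $\V$ presented by $(\y,\Delta)$ and $((\x,\y),\Sigma)$, respectively. By the choice of $\Delta$, the algebra $\m C$ is a subalgebra of $\m D$. The subalgebra generated by $\overline c$ is a quotient of $\m C$, so by congruence extension it embeds into a quotient of $\m D$. That quotient is countable and contains a solution, which gives (3).
\end{proof}

\section{Fixpoints, Paths, and Half Graphs}\label{s:fix}

In this section and the next, $\V$ is a coherent $\omega$-complex variety of tense algebras. We begin with a version of~\cite[Theorem~3.1]{KM19} for tuples of terms with parameters. Tuples are ordered componentwise, and powers of $t(\x,\p)$ denote iteration in $\x$.

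\begin{Lemma}\label{l:iterate}
Let $t(\x,\p)$ be a tuple of terms of the same length as $\x$. Suppose that, throughout $\V$, the map $t$ is order-preserving in $\x$ and satisfies $\x\le t(\x,\p)$. Then $\V\models t^{k+1}\approx t^k$ for some $k\in\N$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{l:solve} to $\Sigma=\{\z\le\x\le\y,\ t(\x,\p)\le\x\}$ to obtain $\Delta(\y,\z,\p)$. Suppose that for each $n$ there are tuples $\z_n,\p_n$ in some $\m A_n\in\V$ with $t^{n+1}(\z_n,\p_n)\ne t^n(\z_n,\p_n)$. Since $\Sigma\models_\V t^{n+1}(\z,\p)\le\y$, the set $\Delta$ fails at $(t^n(\z_n,\p_n),\z_n,\p_n)$.

In a non-principal ultraproduct of the $\m A_n$, let $\z$, $\p$, and $\overline f_k$ be represented by $\z_n$, $\p_n$, and $t^{n-k}(\z_n,\p_n)$ (for $n\ge k$). Then $\Delta$ fails at $(\overline f_0,\z,\p)$. Also $\z\le\overline f_k$ and $t(\overline f_{k+1},\p)=\overline f_k$ for all $k$. The countable subalgebra generated by these elements embeds into a complete member of $\V$. There, $\x=\bigwedge_k\overline f_k$ satisfies $\z\le\x\le\overline f_0$ and $t(\x,\p)\le t(\overline f_{k+1},\p)=\overline f_k$ for all $k$. So $\x$ is a solution of $\Sigma$, contradicting Lemma~\ref{l:solve}.
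\end{proof}

An \emph{$R$-ladder of length $n$} in a tense algebra is a sequence $(u_i,v_i)_{i\in[n]}$ such that $0\ne u_i\le\D v_i$ for all $i$, and
\[
u_j\wedge\D v_i=0\quad\text{and}\quad v_j\le\D^{-1}u_i\qquad\text{whenever }i<j.
\]

\begin{Lemma}\label{l:ladder}
The lengths of ladders in members of $\V$ are bounded.
\end{Lemma}

\begin{proof}
As $\tau$ is finite, we may fix $R$. Let $k$ be given by Lemma~\ref{l:iterate} for
\[
t(x,p_0,p_1,q)=x\vee\Bigl(q\wedge\bigvee_{e\in\{0,1\}}\neg\D^{-1}(p_e\wedge\neg\D x)\Bigr).
\]
Given a ladder of length $n$, let $p_e$ be the join of the $u_i$ with $i\equiv e\pmod 2$, let $q$ be the join of all the $v_j$, and let $x_l$ be the join of the $v_j$ with $j\le l$. Then
\[
p_e\wedge\neg\D x_l=\bigvee\{u_i\mid i>l,\ i\equiv e \!\!\pmod 2\}.
\]
For $e\equiv l$, this join involves only indices $i\ge l+2$, for which $v_{l+1}\wedge\D^{-1}u_i=0$. On the other hand, $v_j\le\D^{-1}u_{l+1}\wedge\D^{-1}u_{l+2}$ for $j\ge l+3$. Suppressing parameters, we obtain $x_{l+1}\le t(x_l)\le x_{l+2}$, and hence $x_l\le t^l(0)\le x_{2l}$ for all $l$. If $n>2k$, then $v_n\le t^n(0)=t^k(0)\le x_{2k}$, so $u_n\le\D x_{2k}$. But $u_n\wedge\D x_{2k}=0$ and $u_n\neq0$. Thus $n\le 2k$.
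\end{proof}

We now translate these bounds into conditions on frames. A \emph{half graph of order $n$} consists of points $b_1,\dots,b_n,a_1,\dots,a_n$ such that, for some $R\in\tau$, we have $b_i\mathrel{R}a_j$ if and only if $i\le j$.

A \emph{scheme with $m$ colours} assigns to each pair $c,c'\in[m]$ a relation symbol $S_{cc'}\in\tau\cup\{=,\emptyset\}$. For a frame with universe $W$, it defines a directed graph on $W\times[m]$ in which $(w,c)\to(w',c')$ if and only if $w\mathrel{S_{cc'}}w'$. A \emph{geodesic of length $n$} is a sequence $z_0\to z_1\to\dots\to z_n$ with no arc $z_i\to z_j$ for $j>i+1$.

Given a positive integer $h$ and a function $d\colon\N\to\N$, call a frame \emph{$(h,d)$-tame} if it has no half graph of order $h$ and, for every $m$, no scheme with $m$ colours has a geodesic of length $d(m)$. In that case, if a subset of $W\times[m]$ contains a directed path from $z$ to $z'$, then it contains one of length less than $d(m)$. Being $(h,d)$-tame is expressed by a set of universal first-order sentences. A frame is \emph{tame} if it is $(h,d)$-tame for some $h$ and $d$.

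\begin{Proposition}\label{p:tame}
There are $h$ and $d$ such that $\m A_+$ is $(h,d)$-tame for all $\m A\in\V$. In particular, every $\V$-frame is $(h,d)$-tame.
\end{Proposition}

\begin{proof}
Given a half graph of order $n$ in $\m A_+$, choose $u_i\in b_i$ and $v_i\in a_i$ with $u_j\wedge\D v_i=0$ for $i<j$. For $j=1,\dots,n$ in turn, replace $v_j$ by $v_j\wedge\bigwedge_{i<j}\D^{-1}u_i$, and then $u_j$ by $u_j\wedge\D v_j$. The elements remain in their ultrafilters and now form a ladder. So $n$ is bounded by Lemma~\ref{l:ladder}.

For each $m$ there are only finitely many schemes, so it remains to bound the geodesics of one scheme. Put $\D_{=}x=x$ and $\D_\emptyset x=0$, write $\D_{cc'}$ for $\D_{S_{cc'}}$, and let $k$ be given by Lemma~\ref{l:iterate} for the tuple
\[
t_c(\x,\p)=x_c\vee\Bigl(p_c\wedge\bigvee_{c'\in[m]}\D_{cc'}x_{c'}\Bigr)\qquad(c\in[m]).
\]
Let $(w_i,c_i)_{0\le i\le n}$ be a geodesic over $\m A_+$. Choose $e_i\in w_i$ such that $e_i\wedge\D_{c_ic_j}e_j=0$ for $j>i+1$. By shrinking $e_{n-1},\dots,e_0$ in this order, arrange also that $e_i\le\D_{c_ic_{i+1}}e_{i+1}$. Set
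\[
p_c=\bigvee\{e_i\mid c_i=c\},\qquad x^{(l)}_c=\bigvee\{e_i\mid c_i=c,\ i\ge n-l\}.
\]
Then $t(\x^{(l)},\p)=\x^{(l+1)}$ for all $l$. If $n\ge k+2$, we get $e_1\le x^{(n)}_{c_1}=x^{(k)}_{c_1}$, so $e_0\le\D_{c_0c_1}x^{(k)}_{c_1}$. But $x^{(k)}_{c_1}$ is a join of elements $e_j$ with $j\ge2$ and $c_j=c_1$. This forces $e_0=0$, which is impossible.
\end{proof}

\section{Lifting and Folding Crowns}\label{s:crowns}

Fix $h$ and $d$ as in Proposition~\ref{p:tame}. An \emph{$R$-crown} of size $|I|$ in a frame is a family of pairs of points $(b_i,a_i)_{i\in I}$ such that
\[
b_i\mathrel{R}a_j\iff i\ne j .
\]
The $b_i$ are then distinct, as are the $a_i$. For $J\subseteq I$, we put $b[J]=\{b_i\mid i\in J\}$ and $a[J]=\{a_i\mid i\in J\}$.

Even a locally finite variety can have frames with infinite crowns, as the inequality relation shows. We will prove, however, that a fixed number of generators cannot tell apart the points of arbitrarily large crowns in $\V$-frames (Theorem~\ref{t:crowns}).

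\subsection{Lifting}

An embedding of complex algebras need not send singletons to singletons, so we must be able to recover points from sets. An \emph{$R$-crown of sets} is a family $(B_i,A_i)_{i\in I}$ of pairs of non-empty sets such that
\[
B_i\cap\D A_i=\emptyset,\qquad B_i\subseteq\D A_j,\qquad A_j\subseteq\D^{-1}B_i\qquad(i\ne j).
\]
We use a theorem of Galvin, Rival, and Sands~\cite{GRS82}: for all $m$ and $k$ there is an $L$ such that every graph with a path on $L$ vertices has an induced path of length $k$ or a (not necessarily induced) subgraph $K_{m,m}$.

\begin{Lemma}\label{l:lift}
For each $n$ there is an $N$ with the following property. If $(B_i,A_i)_{i\in I}$ is an $R$-crown of sets in an $(h,d)$-tame frame and $|I|\ge N$, then there is an $R$-crown $(b_i,a_i)_{i\in J}$ with $J\subseteq I$, $|J|=n$, $b_i\in B_i$, and $a_i\in A_i$.
\end{Lemma}

\begin{proof}
Consider the bipartite graph defined by $R$ between disjoint copies of $\bigcup_iB_i$ and $\bigcup_iA_i$. The $B_i$ are pairwise disjoint, as are the $A_i$, so each vertex has a unique index in $I$. It has no neighbour with that index and has a neighbour with every other index. By tameness, there is no induced path of length $d(2)$. Take $m$ large in terms of $n$ and $h$, and take $L$ as above for $m$ and $k=d(2)$.

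We construct a path $w_1,\dots,w_L$ and sets $I=I_0\supseteq I_1\supseteq\dots\supseteq I_L$. Choose $w_r$ with index in $I_{r-1}$, adjacent to $w_{r-1}$ if $r>1$. Then choose $I_r\subseteq I_{r-1}$, omitting the index of $w_r$, such that
\begin{enumerate}
\item[$(*)$] for every $S\subseteq\{w_1,\dots,w_r\}$, either all or none of the members of $I_r$ are indices of common neighbours of $S$.
\end{enumerate}
We can ensure that $|I_r|\ge(|I_{r-1}|-1)/2^{2^r}$, so the construction succeeds for large $N$. The vertices $w_r$ have distinct indices.

The graph induced on this path contains $K_{m,m}$. Hence some $w_r$ has $m$ earlier neighbours $y_1,\dots,y_m$, listed in the order of the path. Let $2\le j\le m$ and $y_{j-1}=w_s$. The indices of $y_j$ and $w_r$ both lie in $I_s$, and $w_r$ is a common neighbour of $y_1,\dots,y_{j-1}$. By $(*)$, these vertices also have a common neighbour $z_j$ with the same index as $y_j$. So $z_j$ is adjacent to $y_i$ for $i<j$, but not to $y_j$.

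By Ramsey's theorem, we may pass to $\max(n,h+1)$ subscripts such that $z_j$ is adjacent to $y_i$ either for all $i>j$ or for no $i>j$. The second alternative gives a half graph of order $h$. So the first holds, and it gives the required crown.
\end{proof}

\subsection{Homogeneous crowns}

Let $G$ be the group of order automorphisms of $\Q$. If $G$ acts on a set, then $\sigma\subseteq\Q$ \emph{supports} a point $w$ if every $g\in G$ fixing $\sigma$ pointwise fixes $w$. The proof of the next lemma rests on the idea that a point can be specially related to at most one member of an indiscernible sequence. This idea is familiar from the theory of monadic stability~\cite{BS85,DMST23}. Here we must derive a weaker form of it from tameness alone.

\begin{Lemma}\label{l:count}
Let $G$ act by automorphisms on an $(h,d)$-tame frame $\Fr$ in such a way that every point has a finite support. Let $\y$ be a tuple of $G$-invariant subsets, and let $(b_i,a_i)_{i\in\Q}$ be a crown with $gb_i=b_{gi}$ and $ga_i=a_{gi}$. If $I,J\subseteq\Q$ are finite and have at least $h$ elements each, then
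\[
(\y,b[I],a[I])\quad\text{and}\quad(\y,b[J],a[J])
\]
satisfy the same equations in $\Fr^+$.
\end{Lemma}

\begin{proof}
A \emph{step} is a triple $(u,R,v)$ with $R\in\tau$ and $u\mathrel{R}v$, and its reverse is $(v,R^{-1},u)$. A \emph{walk} is a finite sequence of consecutive steps. Call a step $(u,R,v)$ \emph{$i$-private} if $u\mathrel{R}gv$ implies $gi=i$ for all $g\in G$. The reverse of an $i$-private step is $i$-private. Let $T_i$ be the set of points reachable from $b_i$ or $a_i$ by a possibly empty walk of $i$-private steps. Then $gT_i=T_{gi}$.

\medskip\noindent
\emph{Claim 1.} Let $U\ni i$ and $U'\ni i'$ be disjoint open intervals. Let $H$ consist of those $g\in G$ that preserve $U$ and $U'$ and fix all other rationals. There is no walk $(u_r,R_r,u_{r+1})_{0\le r<\ell}$ with $\ell\ge1$ such that, for all $g\in H$,
\begin{enumerate}
\item[(a)] $gi=i$ implies $gu_0=u_0$;
\item[(b)] $gi'=i'$ implies $gu_\ell=u_\ell$;
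\item[(c)] for each $r<\ell$, if $u_r\mathrel{R_r}gu_{r+1}$, then $gi=i$ or $gi'=i'$.
\end{enumerate}

Suppose otherwise. Take distinct $i_0,i_1,\ldots\in U$ and distinct $i'_0,i'_1,\ldots\in U'$, and choose $g_s\in H$ with $g_si=i_{\lfloor s/2\rfloor}$ and $g_si'=i'_{\lceil s/2\rceil}$ for $s\in\N$. Thus $g_s$ and $g_{s'}$ agree on at least one of $i,i'$ exactly when $|s-s'|\le1$. Consider the scheme with colours $0,\dots,\ell$ in which $S_{r,r+1}=R_r$, $S_{r+1,r}=R_r^{-1}$, and all other entries are empty. It induces a symmetric graph on
\[
\{(g_su_r,r)\mid s\in\N,\ 0\le r\le\ell\}.
\]
By (a) and (b), consecutive copies of the walk share an endpoint, so this graph is connected. By (c), adjacency of $(g_su_r,r)$ and $(g_{s'}u_{r+1},r+1)$ implies $|s-s'|\le1$. Hence the distance from $(g_0u_0,0)$ to $(g_su_1,1)$ is at least $s$. For large $s$ this contradicts tameness, and the claim is proved. Note that condition (c) is unaffected by reversing a step.

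\medskip\noindent
\emph{Claim 2.} The sets $T_i$ are pairwise disjoint.

\smallskip
Suppose that $T_i$ meets $T_{i'}$, where $i\ne i'$. Then there is a walk from $\{b_i,a_i\}$ to $\{b_{i'},a_{i'}\}$ in which every step is $i$-private or $i'$-private. These two sets are disjoint, since an automorphism moving $i$ and fixing $i'$ moves each point of the first and fixes each point of the second. So the walk is non-empty, contradicting Claim~1.

\medskip\noindent
\emph{Claim 3.} Let $v\in T_i$, let $w$ be any point, and let $R\in\tau$. Then the set
\[
S(w,R,v)=\{gi\mid g\in G,\ w\mathrel{R}gv\}
\]
either has at most one element or omits fewer than $h$ rationals.

\smallskip
Write $S$ for this set, and put $P_j=\{gv\mid gi=j\}$. Then $P_j\subseteq T_j$ and $gP_j=P_{gj}$, and $j\in S$ if and only if $w$ has an $R$-successor in $P_j$.

Suppose first that $S$ is finite and contains distinct $j,j'$. Choose disjoint open intervals $U,U'$ meeting $S$ only in $j$ and $j'$, respectively, and choose $R$-successors $q\in P_j$ and $q'\in P_{j'}$ of $w$. For $g$ in the corresponding group $H$, the relation $w\mathrel{R}gq$ implies $gj\in S\cap U=\{j\}$, and similarly for $q'$. Now walk from $b_j$ or $a_j$ to $q$ by $j$-private steps, then through $w$ to $q'$, and then to $b_{j'}$ or $a_{j'}$ by $j'$-private steps. This contradicts Claim~1.

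Suppose next that $S$ is infinite, and fix a finite support $\sigma$ of $w$. There are triples $(j,q,\rho)$ such that $j\notin\sigma$, $q\in P_j$, $w\mathrel{R}q$, and $\rho$ is a finite support of $q$ containing $j$. Choose one with $|\sigma\cap\rho|$ minimal. We show that $\sigma\cap\rho=\emptyset$. If $j'\in\sigma\cap\rho$, choose disjoint open intervals $U,U'$ meeting $\sigma\cup\rho$ only in $j$ and $j'$, respectively, and let $g\in H$. If $gj'=j'$, then $g$ fixes $\sigma$ pointwise, so $gw=w$. If $gj'\ne j'$, then $gj\notin\sigma$ and $\sigma\cap g\rho=(\sigma\cap\rho)\setminus\{j'\}$, so $w\mathrel{R}gq$ fails by minimality. Hence a $j$-private walk from $b_j$ or $a_j$ to $q$, followed by $(q,R^{-1},w)$, contradicts Claim~1.

We deduce that
\begin{equation}\label{e:generic}
gw\mathrel{R}g'q\qquad\text{for all $g,g'\in G$ with }g\sigma\cap g'\rho=\emptyset .
\end{equation}
Indeed, for such $g,g'$, the truth of $gw\mathrel{R}g'q$ depends only on how the finite sets $g\sigma$ and $g'\rho$ interleave. It holds for the interleaving of $\sigma$ and $\rho$. Any two interleavings are connected by exchanges of neighbouring elements $\alpha\in g\sigma$ and $\beta\in g'\rho$. Suppose that one such exchange changes the truth value. Keep all the other elements fixed, and let $\alpha$ and $\beta$ range over the open interval that those elements leave around them. We obtain points $w_\alpha,q_\beta$ such that, for $\alpha\ne\beta$, the relation $w_\alpha\mathrel{R}q_\beta$ holds exactly when $\alpha<\beta$, or exactly when $\alpha>\beta$. This gives a half graph of order $h$, so \eqref{e:generic} is proved.

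Finally, suppose that $j_1<\dots<j_h$ lie outside $S$. For $r,l\in[h]$, choose $g'_r,g_l\in G$ such that
\begin{align*}
g'_r\rho&\subseteq(r-\tfrac12,r+\tfrac12), & g'_rj&=r,\\
g_l\sigma&\subseteq(l+\tfrac12,\infty), & g_lj_s&=l+s\quad(s\in[h]).
\end{align*}
If $r\le l$, then $g_lw\mathrel{R}g'_rq$ by \eqref{e:generic}. If $r>l$, then $g'_rq\in P_r=g_lP_{j_{r-l}}$, and $g_lw$ has no $R$-successor in this set. So there is a half graph of order $h$. This contradiction proves Claim~3.

\medskip
Now put $T[I]=\bigcup_{i\in I}T_i$, define $T[J]$ likewise, and let
\[
Z=\{(w,gw)\mid g\in G,\ \text{and } w\in T[I]\Leftrightarrow gw\in T[J]\}.
\]
Every point is in the domain of $Z$. For a point outside $\bigcup_iT_i$, take $g$ to be the identity. For a point of $T_i$, choose $g$ with $i\in I\Leftrightarrow gi\in J$ and use Claim~2. Related points agree on the constants and on $\y$. By Claim~2 again, $(w,w')\in Z$ implies $w\in b[I]\Leftrightarrow w'\in b[J]$ and $w\in a[I]\Leftrightarrow w'\in a[J]$.

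Let $(w,gw)\in Z$ and $w\mathrel{R}v$. We find $v'$ with $gw\mathrel{R}v'$ and $(v,v')\in Z$. If $v$ lies in no $T_i$, take $v'=gv$. Suppose that $v\in T_i$, so that $i\in S(w,R,v)$. If $S(w,R,v)=\{i\}$, then the step $(w,R,v)$ is $i$-private and $w\in T_i$. Hence $i\in I\Leftrightarrow gi\in J$, and $v'=gv$ works again. Otherwise, by Claim~3, the set $S(gw,R,v)=gS(w,R,v)$ omits fewer than $h$ rationals, so it meets both $J$ and $\Q\setminus J$. We can therefore choose $g'$ such that $gw\mathrel{R}g'v$ and $i\in I\Leftrightarrow g'i\in J$, and take $v'=g'v$.

Exchanging $I$ and $J$ replaces $Z$ by its converse. So $Z$ is a bisimulation between the two valuations whose domain and range are the whole frame. By induction on terms, $Z$-related points belong to the values of the same terms, and the lemma follows.
\end{proof}

\subsection{Folding}

The equations in the next statement have an obvious solution for a crown of size $h$. Coherence transfers their solvability to larger crowns.

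\begin{Proposition}\label{p:fold}
For each $R\in\tau$, each $m$, and each $n\ge h$ there is an $N$ with the following property. Let $\Fr$ be a $\V$-frame with an $m$-tuple of subsets $\y$, an $R$-crown $(b_i,a_i)_{i\in[N]}$, and a subset $u\subseteq\bigcap_i\D\{a_i\}$. Then there are a set $J\subseteq[N]$ of size $n$, a $\V$-frame $\Fr'$, an embedding $e$ of the subalgebra generated by $\y,u,b[J],a[J]$ into $\Fr'^+$, and subsets $X_c,Y_c$ ($c\in[h]$) of $\Fr'$ such that, for all $c$,
\begin{equation}\label{e:fold}
\begin{aligned}
e(b[J])&\subseteq X_1\cup\dots\cup X_h, &\qquad X_c\cap\D Y_c&=\emptyset,\\
Y_c&\subseteq e(a[J]), & e(u)&\subseteq\D Y_c.
\end{aligned}
\end{equation}
\end{Proposition}

\begin{proof}
Regard \eqref{e:fold} as a finite set of equations in the unknowns $X_c,Y_c$, with parameter variables for $\y,u,b[J],a[J]$. Let $\Delta$ be given by Lemma~\ref{l:solve}. It suffices to find $J$ such that $\Delta(\y,u,b[J],a[J])$ holds. Suppose that there is a counterexample for every $N$.

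View these counterexamples as first-order structures, with predicates for $\y$ and $u$, and let $T$ be the set of sentences true in all of them. Every model of $T$ is $(h,d)$-tame. Its parametrically definable subsets form an algebra in $\V$, since each instance of an identity on definable sets is expressed by a first-order sentence. For $|J|=n$, the failure of $\Delta(\y,u,b[J],a[J])$ is a first-order property of the $2n$ points involved.

Add Skolem functions. By Ramsey's theorem and compactness, there is a model of $T$ containing an indiscernible sequence $(b_i,a_i)_{i\in\Q}$ that is an $R$-crown, satisfies $u\subseteq\D\{a_i\}$ for all $i$, and falsifies $\Delta$ for every $J$ of size $n$. Pass to the Skolem hull of this sequence. It is an elementary substructure on which $G$ acts by automorphisms, and each of its points has a finite support (see~\cite[Section~11.2]{Hod93}).

If $I=\{i_1,\dots,i_h\}$ has size $h$, then $X_c=\{b_{i_c}\}$ and $Y_c=\{a_{i_c}\}$ solve the equations for $I$ in the algebra of definable sets. So $\Delta(\y,u,b[I],a[I])$ holds. By Lemma~\ref{l:count}, $\Delta(\y,u,b[J],a[J])$ also holds for $|J|=n$, a contradiction.
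\end{proof}

Say that a tuple of subsets $\y$ \emph{separates} a crown if, for all $i\ne j$, the subalgebra generated by $\y$ has an element containing $b_i$ but not $b_j$, and an element containing $a_i$ but not $a_j$.

\begin{Theorem}\label{t:crowns}
For each $m$, there is a bound on the sizes of the crowns in $\V$-frames that are separated by an $m$-tuple of subsets.
\end{Theorem}

\begin{proof}
Suppose that there is no bound for some $m$ and $R$. We prove the following statement by induction on $s$, contradicting Lemma~\ref{l:ladder}.
\begin{quote}
For every $n$ there are a $\V$-frame $\Fr$, an $R$-ladder $(u_j,v_j)_{j\in[s]}$ in $\Fr^+$, and an $R$-crown $(b_i,a_i)$ of size $n$ separated by an $m$-tuple $\y$, such that $b_i\notin\D v_j$ and $a_i\in\D^{-1}u_j$ for all $i$ and $j$.
\end{quote}
For $s=0$ this is our assumption. Suppose that it holds for $s$, and let $n$ be given. Choose $n'\ge h$ so that Lemma~\ref{l:lift} extracts a crown of size $hn$ from any crown of sets of size $n'$. Take $N$ from Proposition~\ref{p:fold} for $R$, $m+2s$, and $n'$, and apply the induction hypothesis with a crown indexed by $\{0,\dots,N\}$.

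Apply Proposition~\ref{p:fold} to the subcrown indexed by $[N]$, the tuple consisting of $\y$ and the ladder, and $u=\{b_0\}$. We obtain $J$, $\Fr'$, $e$, and $X_c,Y_c$. Because $\y$ separates the crown, the singletons $\{b_i\}$ and $\{a_i\}$ for $i\in J$ belong to the domain of $e$. Their images form a crown of sets in $\Fr'$. By Lemma~\ref{l:lift}, there is a crown $(b'_i,a'_i)$ of size $hn$ with $b'_i\in e(\{b_i\})$ and $a'_i\in e(\{a_i\})$. It is separated by $e(\y)$. Pass to a subcrown of size $n$ all of whose points $b'_i$ lie in one set $X_c$.

Put $u'_j=e(u_j)$ and $v'_j=e(v_j)$ for $j\le s$, and
\[
u'_{s+1}=e(\{b_0\}),\qquad v'_{s+1}=Y_c .
\]
By \eqref{e:fold}, we have $\emptyset\ne u'_{s+1}\subseteq\D v'_{s+1}$. For $j\le s$, the induction hypothesis gives $u'_{s+1}\cap\D v'_j=\emptyset$ and $v'_{s+1}\subseteq e(a[J])\subseteq\D^{-1}u'_j$. So this is a ladder of length $s+1$.

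For $j\le s$, the conditions $b'_i\notin\D v'_j$ and $a'_i\in\D^{-1}u'_j$ are inherited through $e$. For $j=s+1$, the first holds because $b'_i\in X_c$ and $X_c\cap\D Y_c=\emptyset$. The second holds because $\{a_i\}\subseteq\D^{-1}\{b_0\}$ for $i\in J$.
\end{proof}

\section{Local Finiteness}\label{s:lf}

It remains to show that long geodesics, large half graphs, and large crowns are the only obstacles to local finiteness. Graphs in this section are simple and undirected.

Say that a graph has \emph{depth at most $\ell$} if there are equivalence relations $E_0\supseteq\dots\supseteq E_\ell$ on its vertices, with $E_0$ total and $E_\ell$ the identity, and sets of vertices $Q_0,\dots,Q_{\ell-1}$, such that distinct vertices $u,v$ are adjacent exactly when the number of $r<\ell$ with $u\mathrel{E_r}v$ and $u,v\in Q_r$ is odd. For finite graphs, this is the recursive definition of SC-depth written out, and bounded SC-depth is equivalent to bounded shrub-depth~\cite{GHNOO19}. By compactness, a graph has depth at most $\ell$ if all its finite induced subgraphs do.

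Let $H_t$ be the bipartite graph with sides $\{x_1,\dots,x_t\}$ and $\{y_1,\dots,y_t\}$ in which $x_i$ is adjacent to $y_j$ exactly when $i\le j$. A \emph{flipped $H_t$} is obtained by optionally complementing the edges within each side, and optionally those between the sides. A \emph{flipped $tP_t$} has vertices $p_{r,i}$ ($r,i\in[t]$) and is given by a symmetric relation $\Phi$ on $[t]$. Distinct vertices $p_{r,i}$ and $p_{s,j}$ are adjacent when exactly one of the following holds: $(i,j)\in\Phi$; or $r=s$ and $|i-j|=1$.

\begin{Theorem}[{M\"ahlmann~\cite[Theorem~1.1]{Mah25}}]\label{t:mah}
A hereditary class of finite graphs has bounded SC-depth if and only if, for some $t$, it contains no flipped $H_t$ and no flipped $tP_t$.
\end{Theorem}

We also need a theorem of Gy\'arf\'as~\cite{Gya87}: the chromatic number of a finite graph is bounded by a function of the size of its largest clique and the length of its longest induced path.

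\begin{Proposition}\label{p:lf}
If $\Fr$ is a tame frame in which the sizes of crowns are bounded, then $\Fr^+$ is locally finite.
\end{Proposition}

\begin{proof}
Let $C=\{0\}\cup(\tau\times\{1,2\})$, and let $W_c=W\times\{c\}$ for $c\in C$. Define a graph $\Gamma$ on $W\times C$ by joining $(w,0)$ to $(w,c)$ for each $c\ne0$, and joining $(w,(R,1))$ to $(w',(R,2))$ whenever $w\mathrel{R}w'$. Regard $\Gamma$ as a frame with one symmetric relation $\sim$.

Between any two copies of $W$, adjacency and equality are given by members of $\tau\cup\{=,\emptyset\}$. So a scheme with $m$ colours over $\Gamma$ is a scheme with $m|C|$ colours over $\Fr$. Moreover, a large half graph or crown in $\Gamma$ contains a large one whose points $b_i$ lie in a single copy and whose points $a_i$ lie in a single copy. Neither equality nor the empty relation has such a configuration with three pairs. Hence $\Gamma$ is tame and has crowns of bounded size.

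\medskip\noindent
\emph{Claim.} $\Gamma$ has finite depth.

\smallskip
A flipped $H_t$ contains a half graph of order $t-1$. By Theorem~\ref{t:mah}, it therefore suffices to bound $t$ when $\Gamma$ has an induced flipped $tP_t$. All bounds below are independent of $t$. If $(i,i+1)\in\Phi$, then $(p_{r,i},p_{r,i+1})_{r\in[t]}$ is a crown. So we may assume that $\Phi$ contains no such pair. Define a graph $D$ on $[t-1]$ by joining distinct $i,j$ when $i\equiv j\pmod3$ and at least one of $(i,j+1)$ and $(j,i+1)$ belongs to $\Phi$.

For $i$ in a clique of $D$, put $x_i=p_{1,i}$ and $y_i=p_{2,i+1}$. Then $x_i\not\sim y_i$, while for $i\ne j$ we have $x_i\sim y_j$ or $x_j\sim y_i$. By Ramsey's theorem, a large clique yields a large crown or half graph. So the cliques of $D$ have bounded size.

Next, $p_{1,i}\sim p_{1,i+1}$ for all $i$, and for distinct $i\equiv j\pmod 3$,
\begin{equation}\label{e:row}
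p_{1,i}\sim p_{1,j+1}\iff(i,j+1)\in\Phi .
\end{equation}
Given an induced path $i_1,\dots,i_L$ in $D$, consider the vertices $(p_{1,i_s},1)$ and $(p_{1,i_s+1},2)$, for $s\in[L]$, in the scheme whose only non-empty entries are $S_{12}=S_{21}={\sim}$. By \eqref{e:row}, they form a connected graph in which each edge changes $s$ by at most one. So $L$ is bounded by tameness.

By the theorem of Gy\'arf\'as, $D$ has a proper colouring $\kappa$ with a bounded number of colours. Refine it so that $\kappa(i)=\kappa(j)$ implies $i\equiv j\pmod 3$. Then, whenever $\kappa(i)=\kappa(j)$, we have $p_{1,i}\sim p_{1,j+1}$ if and only if $i=j$. Take pairs of colours as the colours of a scheme, letting the entry for $(\alpha,\beta)$ and $(\beta',\gamma)$ be $\sim$ if $\beta=\beta'$, and empty otherwise. The vertices
\[
\bigl(p_{1,i},(\kappa(i-1),\kappa(i))\bigr)\qquad(2\le i\le t-1)
\]
form a geodesic. This bounds $t$ and proves the claim.

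\medskip
Let $E_r$ and $Q_r$ witness that $\Gamma$ has depth at most $\ell$, and let $\y$ be a finite tuple of subsets of $W$ that includes the constants. We construct a finite partition compatible with $\sim$, a standard way of proving local finiteness (cf.~\cite{SS16}). The \emph{type} of an $E_\ell$-class $\{v\}$ records which of the sets $Q_r$, $W_c$, and $y_i\times\{0\}$ contain $v$. For $r<\ell$, the type of an $E_r$-class records, for each type of $E_{r+1}$-class, whether it contains none, exactly one, or at least two classes of that type. The \emph{profile} of a vertex is the sequence of the types of its classes. There are finitely many profiles.

Suppose that $u$ and $u'$ have the same profile and that $u\sim v$. Let $r<\ell$ be greatest with $u\mathrel{E_r}v$. The $E_r$-class of $u'$ contains an $E_{r+1}$-class that omits $u'$ and has the same type as the $E_{r+1}$-class of $v$. Descending within it, we find a vertex $v'$ with the same profile as $v$. Then $r$ is also greatest with $u'\mathrel{E_r}v'$, and so $u'\sim v'$.

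Thus the unions of profile classes form a finite Boolean algebra $\mathcal B$ closed under $\D_\sim$. Since
\[
(\D_RX)\times\{0\}=W_0\cap\D_\sim\Bigl(W_{(R,1)}\cap\D_\sim\bigl(W_{(R,2)}\cap\D_\sim(X\times\{0\})\bigr)\Bigr),
\]
the sets $X\subseteq W$ with $X\times\{0\}\in\mathcal B$ form a finite subalgebra of $\Fr^+$ containing~$\y$.
\end{proof}

We can now prove the main result of the paper.

\begin{Theorem}\label{t:main}
An $\omega$-complex variety of tense algebras is coherent if and only if it is locally finite. In particular, this holds for every canonical variety of tense algebras.
\end{Theorem}

\begin{proof}
In a locally finite variety, every finitely generated algebra is finitely presented, so the variety is coherent.

Conversely, let $\V$ be coherent and $\omega$-complex, and let $\m A\in\V$ be generated by an $m$-tuple $\y$. We may assume that $\m A$ is a subalgebra of $\Fr^+$ for a $\V$-frame $\Fr$. Let $(\Fr^*,\y^*)$ be an $\omega$-saturated elementary extension of $(\Fr,\y)$. By Proposition~\ref{p:tame}, $\Fr^*$ is $(h,d)$-tame. The map
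\[
\pi\colon\Fr^*\to\m A_+,\qquad \pi(w)=\{s(\y)\mid s\text{ a term},\ w\in s(\y^*)\}
\]
is a surjective bounded morphism, by the standard saturation argument of Fine~\cite{Fin75}. That is, it preserves each $R\in\tau$, and every $R$-successor of $\pi(w)$ is the image of an $R$-successor of $w$.

Suppose that $\m A_+$ has arbitrarily large crowns. The fibres of $\pi$ over the points of a crown form a crown of sets in $\Fr^*$. By Lemma~\ref{l:lift}, $\Fr^*$ has arbitrarily large finite crowns in which the $\pi(b_i)$ are distinct and the $\pi(a_i)$ are distinct. These crowns are separated by $\y^*$. The existence of a crown of a given finite size, separated by given terms, is a first-order statement. So $\Fr$ has arbitrarily large crowns separated by $\y$, contradicting Theorem~\ref{t:crowns}.

Hence the crowns of $\m A_+$ have bounded size. By Propositions~\ref{p:tame} and~\ref{p:lf}, the algebra $(\m A_+)^+$ is locally finite. Since $\m A$ embeds into it, $\m A$ is finite.
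\end{proof}

\section{Case Studies}\label{s:cases}

Because $R^{-1}=R$ is allowed, Theorem~\ref{t:main} applies to the strongly Kripke complete extensions of $\lgc{KB}$ and of multi-agent $\lgc{S5}$, and to the canonical varieties of cylindric algebras of finite dimension. It also applies to any $\omega$-complex variety of Boolean algebras with finitely many unary operators whose conjugates are term-definable. Adding symbols for the conjugates gives a term-equivalent variety, which is still $\omega$-complex because conjugates are unique. In all these cases, coherence of a variety passes to every subvariety, and every extension of the corresponding logic has the finite model property.

\subsection{Uniform interpolation and model completions}

\begin{Theorem}\label{t:ui}
The following are equivalent for an $\omega$-complex variety $\V$ of tense algebras:
\begin{enumerate}
\item[(1)] $\V$ has right uniform deductive interpolation.
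\item[(2)] The first-order theory of $\V$ has a model completion.
\item[(3)] $\V$ is locally finite and has the amalgamation property.
\end{enumerate}
\end{Theorem}

\begin{proof}
Given congruence extension, deductive interpolation is equivalent to amalgamation~\cite{MMT14}. So (1) and (3) are equivalent by Theorems~\ref{t:km} and~\ref{t:main}. A variety with a model completion is coherent and has the amalgamation property~\cite{Whe76}, so (2) implies (3).

The remaining implication is standard. For each pair $\m A\le\m B$ of finite members of $\V$, take the sentence stating that every embedding of $\m A$ extends to an embedding of $\m B$. By amalgamation, these sentences hold in the existentially closed members of $\V$. By local finiteness, every member satisfying them is existentially closed. Hence there is a model companion, and amalgamation makes it a model completion.
\end{proof}

There is a parallel statement for implication-based interpolation. Put $\boxdot x=x\wedge\bigwedge_{R\in\tau}\neg\D_R\neg x$. A tense logic $\lgc L$ is \emph{weakly transitive} if it contains $\boxdot^nx\to\boxdot^{n+1}x$ for some $n$, and \emph{locally tabular} if its variety is locally finite.

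\begin{Corollary}
A weakly transitive, strongly Kripke complete tense logic has implication-based uniform interpolation if and only if it is locally tabular and has Craig interpolation.
\end{Corollary}

\begin{proof}
Let $\V$ be the variety of the logic $\lgc L$. By weak transitivity, we have $\{\varphi\approx1\}\models_\V\psi\approx1$ if and only if $\boxdot^n\varphi\to\psi\in\lgc L$. If $\chi(\y)$ is a uniform post-interpolant of $\boxdot^n\varphi(\x,\y)$, then $\chi\approx1$ and $\varphi\approx1$ have the same consequences in the variables $\y$. So uniform interpolation implies coherence, and Theorem~\ref{t:main} applies. It also implies Craig interpolation. Conversely, suppose that $\lgc L$ is locally tabular and has Craig interpolation. Then the conjunction of the finitely many inequivalent $\y$-formulas implied by $\varphi$ is a uniform post-interpolant of $\varphi$. Pre-interpolants are obtained by negation.
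\end{proof}

\subsection{Bounded fixpoints without coherence}

The criteria of~\cite{KM19,KM18} refute coherence by exhibiting an increasing term whose iteration does not stabilize. The following variety has no such term.

\begin{Example}
Define $R$ on $\mathbb Z$ by $i\mathrel{R}j\Leftrightarrow|i-j|\ne1$. Let $\V$ be generated by the complex algebras of the frames elementarily equivalent to $(\mathbb Z,R)$. Its logic extends $\lgc{KTB}$, and it is canonical by Fine's theorem~\cite{Fin75}. Since $\{n+1\}=\neg\D\{n\}\setminus\{n-1\}$, the sets $\{0\}$ and $\{1\}$ generate an infinite algebra. By Theorem~\ref{t:main}, $\V$ is not coherent.

Nevertheless, every term $t(x,\p)$ with $\V\models x\le t(x,\p)$ satisfies $\V\models t^{N+1}\approx t^N$ for some $N$. To see this, note that in the generating frames each set $\D X$ is empty or omits at most two points. So a monotone sequence of such sets changes at most three times. Fix values for $\p$ and any sequence $X_0\subseteq X_1\subseteq\cdots$ of values for $x$. We claim that $\N$ splits into at most $N$ intervals on each of which all subterms of $t$ of the form $\D s$ are constant, where $N$ depends only on $t$. Inductively, on an interval where the modal subterms of $s$ are constant, $s(X_k,\p)=(X_k\cap P)\cup(Q\setminus X_k)$ for fixed sets $P,Q$. Hence $\D s$ changes at most six times there, which proves the claim.

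Now let $X_k=t^k(X_0,\p)$. For some $k<N$, the numbers $k$ and $k+1$ lie in the same interval. Then there are sets $P,Q$ such that $X_{j+1}=(X_j\cap P)\cup(Q\setminus X_j)$ for $j=k,k+1$. As the sequence is increasing, $X_{k+1}=X_k\cup Q$ and $X_{k+2}=X_{k+1}\cup Q=X_{k+1}$, as required.
\end{Example}

We do not know whether Theorem~\ref{t:main} holds for all varieties of tense algebras, or for all canonical varieties of modal algebras without conjugates. The two hypotheses cannot both be dropped, because the variety of $\lgc{GL}$ is coherent.

\end{document}
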